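\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tcon}{T_{\rm con}}

\begin{document}

\title[Sublinear quantum spectral radius]{Toric Fano manifolds with\\
  sublinear quantum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study how small the spectral radius $T$ of quantum multiplication by the first
  Chern class can be on a Fano manifold of dimension $n$.
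  Galkin's conjectured bound $T\geq n+1$ is known to fail narrowly.
  We show that no linear bound holds: in every large dimension some toric Fano manifold
  has $T<50\,n/\log n$.
  The examples are toric quiver varieties whose arrows come in parallel pairs, and we
  prove by maximizing an entropy that $n/\log n$ is the exact order of the minimum in this class.
  We also show that the conifold value can stay bounded in all dimensions, and we disprove
  the conjecture of Hu, Ke, Li, and Song that blowing up increases $T$.
\end{abstract}
\maketitle

%
\section*{Introduction}
%

The first Chern class of a Fano manifold $X$ acts on its even cohomology by small quantum
multiplication, with all quantum parameters set equal to $1$.
The spectral radius $T(X)$ of this operator governs the growth of solutions to the quantum
differential equation.
It is the subject of Conjecture $\mathcal O$ of Galkin, Golyshev, and Iritani, which
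underlies their first Gamma conjecture~\cite{GGI}.
Projective space has $T(\PP^n)=n+1$.

Galkin~\cite{Ga} raised the problem of bounding $T(X)$ from below, pointing out that he
had no bound even for toric manifolds.
He conjectured that $T(X)\geq n+1$, where $n=\dim X$.
This holds for complete intersections~\cite{Ke}, for Grassmannians~\cite{ESSSW}, and for
their Lagrangian and orthogonal analogs~\cite{CH}.
Hu, Ke, Li, and Su~\cite{HKLSu} found that it fails for the $\PP^1$-bundle
$\PP(\mathcal O\oplus\mathcal O(3))$ over $\PP^{n-1}$ when $n$ is large and prime to $3$.
In those examples the deficit $n+1-T(X)$ stays bounded, which leaves open whether Galkin's
bound has the right order of magnitude.
A related conjecture of Hu, Ke, Li, and Song~\cite{HKLSo} would supply lower bounds
by asserting that $T$ increases under blowing up.

We first show that Galkin's bound has the wrong order of magnitude, by constructing toric Fano manifolds with
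$T(X)=O(n/\log n)$.
The eigenvalues are the critical values of a Laurent polynomial, and all of its
complex critical points must be controlled at once.
For towers of projective bundles defined by a quiver, we do this in terms of the operator norm of the
skew-symmetrized adjacency matrix.
Hilbert's inequality then provides quivers for which this norm is much smaller than the
number of arrows at a vertex.
Two simpler families of towers show that the critical value at the positive critical
point need not grow at all with $n$, and that a single blow-up can decrease $T$ by a
superexponential factor.

We then turn to lower bounds.
By Birch's Theorem, the positive critical point maximizes an entropy on the cone of
positive relations among the rays of the fan.
We extend the entropy to a larger cone, where relations may have negative coefficients.
Its maximum is again an eigenvalue when $X$ is {\sl even}, meaning that the invariant
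prime divisors come in linearly equivalent pairs.
We deduce that every even toric quiver manifold has $T(X)\geq cn/\log n$.
Our examples are of this kind, so this determines the order of the minimum in their class.
For all even toric Fano manifolds we prove the weaker statement that $T(X)$ tends to
infinity with $n$.
We do not know if the bound $cn/\log n$ holds for every toric Fano manifold.

The logarithm has a precedent in graph theory.
Charikar, Makarychev, and Makarychev~\cite{CMM} showed that an acyclic digraph with $r$
vertices and $N$ arrows has a skew-symmetrized adjacency matrix of cut norm at least
$cN/\log r$, and they constructed digraphs attaining this order.
Our two main theorems are analogs of these two facts for the nonlinear equations of the
critical points.

Section~\ref{S:defs} describes the eigenvalues through relations among the rays and gives
a first example.
We introduce quiver manifolds in Sect.~\ref{S:quiver}.
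The constructions are in Sect.~\ref{S:small} and the lower bounds are in
Sect.~\ref{S:entropy}.
The longer estimates are proved in Appendices~\ref{A:A} and~\ref{A:B}.

%
\section{Toric Fano Manifolds and Critical Values}\label{S:defs}
%

Logarithms are natural unless a base is shown, and $\|W\|$ is the Euclidean operator
norm of a matrix $W$.
For a vector $x$, we write $\deg x$ for the sum of its coordinates.
Our reference for toric varieties is~\cite{CLS}.

Let $X$ be a toric Fano manifold of dimension $n$ and Picard number $r$.
Its fan has $N=n+r$ rays, with primitive generators $v_1,\dotsc,v_N\in\Z^n$.
The {\sl superpotential} of $X$ is the Laurent polynomial
\[
   f(z)\ :=\ z^{v_1}+\dotsb+z^{v_N}\,,\qquad z\in(\C^\times)^n\,.
\]
We need one fact about quantum cohomology.
It is a consequence of the presentation due to Batyrev and Givental~\cite{Ba93,Gi};
see~\cite[Theorem~6.1]{Au} and~\cite[Corollary~G]{OT}.

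\begin{proposition}\label{P:mirror}
  The eigenvalues of quantum multiplication by $c_1(X)$, with all quantum parameters
  equal to $1$, are exactly the critical values of $f$.
\end{proposition}

Thus $T(X)$ is the largest modulus of a critical value.
The function $f$ has a unique critical point in $\R^n_{>0}$, where it attains its minimum
on that orthant~\cite{Ga}.
This minimum is the {\sl conifold value} $\Tcon(X)$.

It is convenient to use the monomials of $f$ as coordinates.
The space of {\sl relations}
\[
   L\ :=\ \{x\in\R^N\mid x_1v_1+\dotsb+x_Nv_N=0\}
\]
has dimension $r$, and it contains a vector with positive coordinates because the fan is complete.
Set $L_\Z:=L\cap\Z^N$ and $L_\C:=L\otimes\C$.

\begin{lemma}\label{L:Gale}
  The critical values of $f$ are the numbers $\deg x$, where $x\in L_\C$ has no zero
  coordinate and satisfies
  \begin{equation}\label{Eq:binomial}
     x_1^{b_1}\dotsb x_N^{b_N}\ =\ 1\qquad\mbox{for all}\quad b\in L_\Z\,.
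  \end{equation}
\end{lemma}

\begin{proof}
 Since the $v_i$ generate $\Z^n$, the map $z\mapsto x=(z^{v_1},\dotsc,z^{v_N})$ is an
 isomorphism onto the subgroup of $(\C^\times)^N$ defined by~\eqref{Eq:binomial}.
 We have $f(z)=\deg x$, and the derivatives $z_k\,\partial f/\partial z_k$ are the
 coordinates of $\sum_i x_iv_i$.
\end{proof}

\begin{definition}
 We call $X$ {\sl even} if the indices $1,\dotsc,N$ can be partitioned into pairs
 $\{i,i'\}$ with $x_i=x_{i'}$ for all $x\in L$.
 Equivalently, the invariant prime divisors can be partitioned into linearly
 equivalent pairs.
\end{definition}

%
\subsection{Towers}
All of our examples are iterated projective bundles, which we specify by their relations.
Partition $\{1,\dotsc,N\}$ into {\sl blocks} $S_1,\dotsc,S_r$, each with at least two elements.
For each $j$, let $b^j\in\Z^N$ be a vector whose coordinates equal $1$ on $S_j$, vanish on
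the earlier blocks, and are non-positive on the later blocks.
The following is a form of Batyrev's description of such bundles~\cite{Ba91}.

\begin{lemma}\label{L:tower}
  If $\deg b^j>0$ for every $j$, then there is a toric Fano manifold for which
  $b^1,\dotsc,b^r$ is a basis of $L_\Z$.
  Its maximal cones are obtained by omitting one ray from each block.
\end{lemma}

\begin{proof}
 Let $P:=\{s\in\R^N_{\geq0}\mid b^j\cdot s=\deg b^j\ \mbox{for all }j\}$.
 The $j$th equation expresses $\sum_{i\in S_j}s_i$ as a positive number plus a
 non-negative combination of coordinates from later blocks.
 So $P$ is bounded, and each of its points has a positive coordinate in every block.
 A vertex has at most $r$ non-zero coordinates, and thus exactly one in each block.
 Conversely, any choice of one index from each block selects a unitriangular submatrix of
 the equations, and solving for $j=r,\dotsc,1$ gives an integral vertex with that support.
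 By unitriangularity, the other $N-r$ coordinates identify the lattice
 $\Lambda:=\{m\in\Z^N\mid b^j\cdot m=0\ \mbox{for all }j\}$ with $\Z^{N-r}$.

 Hence $P$ is a smooth lattice polytope.
 Every coordinate vanishes at some vertex, so its facets are the $N$ loci $s_i=0$.
 Each lies at lattice distance $1$ from $(1,\dotsc,1)\in P$, and so the normal fan of $P$
 defines a Fano manifold.
 Its ray generators are the coordinate functions on $\Lambda$, and $b^1,\dotsc,b^r$ is a basis for the
 integral relations among them.
\end{proof}

We call this manifold a {\sl tower}.

\begin{example}\label{Ex:rank_two}
 Take two blocks of size $2m$, and let $b^1$ be $-1$ on half of $S_2$ and $0$ on the
 other half.
 This tower is a $\PP^{2m-1}$-bundle over $\PP^{2m-1}$, so $n=4m-2$.
 A relation has the value $x$ on $S_1$ and the values $y$ and $x+y$ on the two halves of $S_2$.
 Its degree is $m(3x+2y)$, and~\eqref{Eq:binomial} says that $x^{2m}=y^m$ and $y^m(x+y)^m=1$.
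 If $s:=|y|$, then $|x|^2=s$ and $|x+y|=1/s$, so that
\[
   |3x+2y|^2\ =\ 3|x|^2-2|y|^2+6|x+y|^2\ =\ 3s-2s^2+6s^{-2}\,.
\]
 This is a decreasing function of $s$.
 The triangle inequality $1/s\leq\sqrt s+s$ gives $s\geq\xi^2$, where $\xi$ is the positive
 root of $\xi^4+\xi^3=1$.
 Equality holds at the solution $(x,y)=(\xi,\xi^2)$, and therefore
 $T=(3\xi+2\xi^2)m\approx 3.7996\,m$.
 In particular, $T<0.95\,n$ when $m$ is large.
\end{example}

With more blocks, the ratio $T/n$ can be made arbitrarily small.
The following statement is part of Theorem~\ref{Th:small}.\medskip

\noindent{\bf Theorem.} {\it
  For every sufficiently large $n$, there is a toric Fano manifold $X$ of dimension $n$ with
  $T(X)<50\,n/\log n$.}

%
\section{Quiver Manifolds}\label{S:quiver}
%

By a {\sl quiver} $Q$ we mean a finite connected directed multigraph with vertices $0,1,\dotsc,r$
in which the tail $t(e)$ of every arrow $e$ is less than its head $h(e)$.
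Given $p\in\C^{r+1}$, let $dp$ be the vector indexed by the arrows with
\[
   (dp)_e\ :=\ p_{h(e)}-p_{t(e)}\,.
\]

\begin{definition}
 A toric Fano manifold is a {\sl quiver manifold} if its rays can be indexed by the arrows of a
 quiver in such a way that $L_\Z=\{dp\mid p\in\Z^{r+1}\}$.
\end{definition}

These are the smooth toric quiver varieties with their canonical weight, as studied
in~\cite{AH,FRS}.
The Picard number is $r$ and the number of arrows is $N$.
If any two vertices are joined by an even number of arrows, then the manifold is even.

Let $a_{ij}$ be the number of arrows from $i$ to $j$.
For $1\leq i,j\leq r$, set
\[
   W_{ij}\ :=\ a_{ij}-a_{ji}\qquad\mbox{and}\qquad
   \theta_i\ :=\ a_{0i}-\sum_{j=1}^r W_{ij}\,.
\]
Then $W$ is a skew-symmetric $r\times r$ matrix, and $\theta_i$ is the indegree of $i$ minus
its outdegree.
The sum $\Theta:=\theta_1+\dotsb+\theta_r$ is the number of arrows leaving $0$.

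We call $Q$ {\sl rooted} if every vertex $j\geq1$ has indegree at least $2$ and satisfies
$a_{0j}>0$ and $\theta_j>0$.
In that case, let $S_j$ be the set of arrows with head $j$, and let $b^j$ be the image under
$d$ of the $j$th unit vector.
Then $\deg b^j=\theta_j$, and Lemma~\ref{L:tower} produces a quiver manifold $X_Q$.
Example~\ref{Ex:rank_two} is the case $a_{01}=2m$, $a_{02}=a_{12}=m$.

In all sums below, the terms with $W_{ij}=0$ are omitted.

\begin{proposition}\label{P:equations}
  Let $Q$ be a rooted quiver.
  Every critical value of the superpotential of $X_Q$ has the form $\sum_i\theta_ip_i$, where
  $p_1,\dotsc,p_r\in\C^\times$ satisfy $p_i\neq p_j$ whenever $W_{ij}\neq0$, and
  \begin{equation}\label{Eq:log_equations}
     \theta_i\log|p_i|\ =\ \sum_{j=1}^r W_{ij}\log\Bigl|1-\frac{p_j}{p_i}\Bigr|
     \qquad\mbox{for}\quad i=1,\dotsc,r\,.
  \end{equation}
\end{proposition}

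\begin{proof}
 Write the relation in Lemma~\ref{L:Gale} as $x=dp$ with $p_0=0$.
 Its degree is $\sum_i\theta_ip_i$.
 No coordinate of $x$ vanishes, so $p_i\neq p_j$ when $i$ and $j$ are adjacent, and in
 particular $p_i\neq 0$ for $i\geq 1$.
 Taking logarithms of absolute values in~\eqref{Eq:binomial} for $b=b^i$ gives
\[
    a_{0i}\log|p_i|\ =\ \sum_{j=1}^r W_{ij}\log|p_i-p_j|\,.
\]
 Now subtract $\sum_jW_{ij}\log|p_i|$ from both sides.
\end{proof}

%
\section{Manifolds with Small Spectral Radius}\label{S:small}
%

The individual terms in~\eqref{Eq:log_equations} are unbounded, as the points $p_i$ may be
very close together or very far apart.
However, a suitable weighted sum of the right hand sides is controlled by $\|W\|$.

\begin{lemma}\label{L:kernel}
  Let $W$ be a real skew-symmetric $r\times r$ matrix, and let $p_1,\dotsc,p_r\in\C^\times$
  satisfy $p_i\neq p_j$ whenever $W_{ij}\neq 0$.
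  Then
\[
   \biggl|\,\sum_{i,j} W_{ij}\,|p_i|\,\log\Bigl|1-\frac{p_j}{p_i}\Bigr|\,\biggr|
   \ \leq\ \frac{4}{\pi}\,\|W\|\,\sum_i|p_i|\,.
\]
\end{lemma}

The proof is in Appendix~\ref{A:A}.
This gives a bound on the whole spectrum.

\begin{theorem}\label{Th:norm}
  Let $Q$ be a rooted quiver and let $\theta:=\min_i\theta_i$.
  Then
\[
    T(X_Q)\ \leq\ \Theta\,\exp\Bigl(\frac{4\|W\|}{\pi\theta}\Bigr)\,.
\]
\end{theorem}

\begin{proof}
 Let $p$ be as in Proposition~\ref{P:equations}.
 The critical value has modulus at most $S:=\sum_i\theta_i|p_i|$.
 Multiply~\eqref{Eq:log_equations} by $|p_i|$ and sum over $i$.
 Jensen's inequality for the convex function $t\log t$, followed by Lemma~\ref{L:kernel}, gives
\[
   S\log\frac{S}{\Theta}\ \leq\ \sum_i\theta_i|p_i|\log|p_i|
   \ \leq\ \frac{4}{\pi}\|W\|\sum_i|p_i|\ \leq\ \frac{4\|W\|}{\pi\theta}\,S\,.
\]
 Divide by $S$ and exponentiate.
\end{proof}

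%
\subsection{Quivers from Hilbert's Inequality}
The dimension of $X_Q$ counts all arrows, while $\Theta$ counts only those leaving $0$.
We therefore want a matrix $W$ with many large entries, all non-negative above the diagonal, and
with small norm.
Let $H$ be the $r\times r$ matrix with zero diagonal and $H_{ij}=1/(j-i)$ for $i\neq j$.
Hilbert's inequality states that $\|H\|\leq\pi$ for every $r$~\cite{MV}, although the absolute
values in each row have a sum of order $\log r$.

For $1\leq k<r$, set $w_k:=2\lfloor r/k\rfloor$.
Define the quiver $Q_r$ by
 \begin{equation}\label{Eq:Hilbert_quiver}
    a_{ij}\ :=\ w_{j-i}\quad(1\leq i<j\leq r)\,,\qquad
    a_{0j}\ :=\ 10r+\sum_{k=j}^{r-1}w_k\quad(1\leq j\leq r)\,.
 \end{equation}

\begin{theorem}\label{Th:small}
  The quiver $Q_r$ is rooted, and $X_{Q_r}$ is an even quiver manifold of Picard number $r$ with
\[
     T(X_{Q_r})\ <\ \frac{35}{2\log r+8}\,\dim X_{Q_r}\,.
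\]
  For every sufficiently large $n$, there is an even quiver manifold $X$ of dimension $n$ with
  $T(X)<50\,n/\log n$.
\end{theorem}

\begin{proof}
 Set $D:=w_1+\dotsb+w_{r-1}$.
 Every vertex $j\geq1$ has indegree $10r+D$ and outdegree at most $D$.
 Thus $\theta\geq10r$ and $Q_r$ is rooted.
 All multiplicities in~\eqref{Eq:Hilbert_quiver} are even, and
\[
    \Theta\ =\ 10r^2+\sum_{k=1}^{r-1}kw_k\ \leq\ 12r^2\,.
\]
 The entries of $W-2rH$ have absolute value less than $2$, so $\|W\|\leq2\pi r+2r$ and
 \begin{equation}\label{Eq:factor}
   \exp\Bigl(\frac{4\|W\|}{\pi\theta}\Bigr)\ \leq\ \exp\Bigl(\frac45+\frac4{5\pi}\Bigr)\ <\ 2.9\,.
 \end{equation}
 By Theorem~\ref{Th:norm}, $T(X_{Q_r})<35r^2$.
 The dimension is $n_r:=r(10r+D-1)$.
 Since $2r\log r-2(r-1)\leq D\leq 2r\log r+2r$, we have
 \begin{equation}\label{Eq:dimension}
    r^2(2\log r+8)\ \leq\ n_r\ \leq\ r^2(2\log r+12)\,,
 \end{equation}
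 which proves the first statement.

 Given a large $n$, let $r$ be the largest integer with the parity of $n$ for which $n_r\leq n$.
 Since $n_r\equiv r \bmod 2$, the difference $n-n_r$ is even.
 It is less than $n_{r+2}-n_r$, which is at most $4r^2+O(r\log r)$ by~\eqref{Eq:dimension}.
 Add $n-n_r$ arrows from $0$ to $r$.
 The result is a rooted quiver whose manifold $X$ is even and has dimension $n$.
 The matrix $W$ is unchanged and $\theta$ has not decreased, so~\eqref{Eq:factor} still holds,
 while now $\Theta\leq(16+o(1))r^2$.
 As $n=(2+o(1))r^2\log r$, we have $r^2=(1+o(1))\,n/\log n$.
 Theorem~\ref{Th:norm} gives $T(X)\leq(46.4+o(1))\,n/\log n$.
\end{proof}

\begin{corollary}
  There is no constant $c>0$ such that $T(X)\geq c\dim X$ for all Fano manifolds $X$.
\end{corollary}

%
\subsection{Conifold Values}
The conifold value of a toric Fano manifold is the exponential growth rate of its
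regularized quantum period, and it replaces $T$ in the modified Gamma
conjecture~\cite{GHIKLS}.
For this invariant, no lower bound in terms of the dimension can tend to infinity.
The towers that show this resemble Debarre's Fano manifolds of large degree~\cite[Ch.~5]{De}.

\begin{proposition}\label{P:conifold}
  In every dimension there is a toric Fano manifold with $\Tcon<11$.
\end{proposition}

\begin{proof}
 Consider the tower of dimension $2r$ with blocks $\{u_j,u'_j,u''_j\}$ and relations
\[
   u_j+u'_j+u''_j\ =\ 2u_{j+1}\quad(j<r)\,,\qquad u_r+u'_r+u''_r\ =\ 0\,.
\]
 For $0\leq k<r$, assign the value $4^{-k-1}$ to $u_{r-k}$ and the value $2^{1-k}$ to both
 $u'_{r-k}$ and $u''_{r-k}$.
 The product of these three values is $4^{-2k}$, so~\eqref{Eq:binomial} holds.
 Hence they are the monomials of $f$ at some point of $\R^{2r}_{>0}$.
 Their sum is less than $\frac13+8$, and $\Tcon$ is the minimum of $f$ on this orthant.
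 For odd dimensions, take the product with $\PP^1$, which adds $2$ to $\Tcon$.
\end{proof}

%
\subsection{Blow-ups}
Let $Y$ be a Fano manifold and $Z\subset Y$ an irreducible smooth Fano subvariety of
codimension at least two whose blow-up $X$ is Fano.
Hu, Ke, Li, and Song conjectured that $T(X)>T(Y)$~\cite[Conjecture~1.1]{HKLSo}.
This fails by a wide margin.

\begin{theorem}\label{Th:blowup}
  For every $k\geq3$, there is a toric Fano manifold $Y$ of dimension $2k+2$ and a
  submanifold $Z\simeq\PP^{2k}$ whose blow-up $X$ is Fano, with
\[
    T(X)\ \leq\ (k+2)^2+2\ <\ (k-1)^{2k}\ <\ T(Y)\,.
\]
\end{theorem}

\begin{proof}
 Let $Y$ be the tower with blocks $\{u_0,\dotsc,u_{2k}\}$ and $\{v_1,v_2,v_3\}$ and relations
\[
    u_0+\dotsb+u_{2k}\ =\ k(v_1+v_2)\,,\qquad v_1+v_2+v_3\ =\ 0\,.
\]
 The orbit closure $Z$ of the cone spanned by $v_1$ and $v_2$ is $\PP^{2k}$.
 Blowing it up subdivides this cone by the ray $v_0:=v_1+v_2$.
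 Comparing maximal cones shows that $X$ is the tower with blocks
 $\{u_0,\dotsc,u_{2k}\}$, $\{v_1,v_2\}$, $\{v_0,v_3\}$ and relations
\[
    u_0+\dotsb+u_{2k}\ =\ kv_0\,,\qquad v_1+v_2\ =\ v_0\,,\qquad v_0+v_3\ =\ 0\,.
\]
 All five relations have positive degree, so both manifolds are Fano.
 In a general relation, write $x$ for the common coefficient of the $u_i$, $y$ for that of $v_1$
 and $v_2$, $z$ for that of $v_3$, and $w$ for that of $v_0$.

 For $Y$, the conditions of Lemma~\ref{L:Gale} are $z=kx+y$, $x^{2k+1}=y^{2k}$, and $y^2z=1$,
 and the critical value is $x+3z$.
 They hold for $x=s^{2k}$ and $y=s^{2k+1}$ when $s^{6k+2}(s+k)=1$.
 This equation has a real root $s$ between $-k$ and $-k+1$.
 There $z>0$ and $x>(k-1)^{2k}$, which gives the bound on $T(Y)$.

 For $X$, the conditions are $z=kx+y+w$, $x^{2k+1}=w^k$, $y^2=w$, and $wz=1$, and the
 critical value is $(k+1)x+y+2z$.
 If $|w|\leq1$, then $|x|,|y|\leq1$ and $|z|\leq k+2$, so this value has modulus at most $3(k+2)$.
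 If $|w|>1$, then $|x|\leq|y|$ and $|z|<1<|y|$.
 Thus $|y|^2=|z-kx-y|\leq(k+2)|y|$, so that $|y|\leq k+2$ and the value has modulus at most $(k+2)^2+2$.
\end{proof}

%
\section{Entropy and Lower Bounds}\label{S:entropy}
%

Let $X$ again be any toric Fano manifold.
Define the odd continuous function
\[
    g(t)\ :=\ t-t\log|t|\,,\qquad g(0):=0\,,
\]
and the {\sl signed entropy} $G(x):=g(x_1)+\dotsb+g(x_N)$ of a relation $x\in L$.
On the non-negative relations, $G$ is strictly concave, and its maximum is at the unique
positive relation satisfying~\eqref{Eq:binomial}.
This is a form of Birch's Theorem; see~\cite{CGS} for that theorem and for the binomial
equations of the positive part of a toric variety.
The maximum value is $\Tcon(X)$, which by Proposition~\ref{P:conifold} can be too small to be useful.

%
\subsection{Relations with Negative Coefficients}
We identify a maximal cone with the set $F$ of indices of its rays.
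Let $K$ be the closed cone, not convex in general, given by
\[
    K\ :=\ \bigcup_{F}\ \{x\in L\mid x_i\geq0\ \mbox{for all}\ i\notin F\}\,.
\]
As $X$ is Fano, the integral linear function $m_F$ with $m_F(v_i)=1$ for $i\in F$ has
$m_F(v_i)\leq0$ for $i\notin F$.
If $x\in L$ is non-negative outside $F$, then
 \begin{equation}\label{Eq:degree}
    \deg x\ =\ \sum_{i\notin F}\bigl(1-m_F(v_i)\bigr)x_i\ \geq\ \sum_{i\notin F}x_i\,.
 \end{equation}
A relation supported on $F$ is zero, so the degree is positive on $K\smallsetminus\{0\}$.

\begin{theorem}\label{Th:entropy}
  The function $G$ attains a maximum $M(X)$ on $K$.
  There are signs $\varepsilon_i=\pm1$ such that $M(X)$ is a critical value of
  $\sum_i\varepsilon_iz^{v_i}$.
  If $X$ is even, then $M(X)$ is a critical value of $f$, and so $T(X)\geq M(X)$.
\end{theorem}

\begin{proof}
 For $t>0$ we have $G(tx)=tG(x)-(t\log t)\deg x$.
 On the unit vectors of $K$, the degree has a positive minimum and $G$ is bounded.
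 So $G$ tends to $-\infty$ at infinity in $K$, and it attains its maximum at some $x\in K$.

 Let $y\in L$ have positive coordinates.
 Then $x+\delta y\in K$ for $\delta>0$, and as $\delta\to0$,
\[
    G(x+\delta y)-G(x)\ =\ \delta\log(1/\delta)\sum_{i\,:\,x_i=0}y_i\ +\ O(\delta)\,.
\]
 By maximality, no coordinate of $x$ vanishes.
 Nearby relations then have the same signs as $x$, so $x$ is interior to $K$ in $L$ and is a
 critical point of $G$ on $L$.
 Since $g'(t)=-\log|t|$, this means that
 \begin{equation}\label{Eq:real_binomial}
     \sum_i b_i\log|x_i|\ =\ 0\qquad\mbox{for all}\quad b\in L\,.
 \end{equation}
 Taking $b=x$ shows that $M(X)=\deg x$.
 Also by~\eqref{Eq:real_binomial}, there is a point $z\in\R^n_{>0}$ with $|x_i|=z^{v_i}$ for all $i$.
 If $\varepsilon_i$ is the sign of $x_i$, then $z$ is a critical point of
 $\sum_i\varepsilon_iz^{v_i}$ because $x\in L$, and its critical value is $\deg x$.

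 When $X$ is even, the factors of the product in~\eqref{Eq:binomial} come in equal pairs, so the
 product is positive.
 It has modulus $1$ by~\eqref{Eq:real_binomial}, and Lemma~\ref{L:Gale} applies.
\end{proof}

%
\subsection{Estimates for the Maximum}
Every point of $K$ gives a lower bound for $M(X)$, whether or not it satisfies any binomial
equations.
In Appendix~\ref{A:B} we choose such points at random to prove the following.

\begin{theorem}\label{Th:lower}
  If $X$ is a quiver manifold of dimension $n$ and Picard number $r$, then
\[
     M(X)\ \geq\ \frac{n+r}{500\,\lceil\log_2(r+1)\rceil}\,.
\]
\end{theorem}

An even manifold has $r=\dim L\leq N/2$, so that $r\leq n$.
Thus Theorems~\ref{Th:small},~\ref{Th:entropy}, and~\ref{Th:lower} give matching bounds.

\begin{corollary}\label{C:sharp}
  For every sufficiently large $n$, the least value of $T$ among even quiver manifolds of
  dimension $n$ lies between $n/(1000\log n)$ and $50\,n/\log n$.
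  The infimum of $T(X)/\dim X$ among even quiver manifolds of Picard number $r$ is
  within absolute constant factors of $1/\log(r+1)$.
\end{corollary}

Without a quiver we have a much weaker estimate, which is also proved in Appendix~\ref{A:B}.

\begin{theorem}\label{Th:general}
  If $X$ is a toric Fano manifold of dimension $n$ and $M:=M(X)$, then $n\leq M^{2M+2}$.
  Consequently, even toric Fano manifolds satisfy
  $T(X)\geq(\frac12-o(1))\log n/\log\log n$ as $n\to\infty$.
\end{theorem}

\begin{remark}
 Evenness is used only to remove the signs in Theorem~\ref{Th:entropy}.
 For other manifolds, Theorems~\ref{Th:lower} and~\ref{Th:general} bound a critical value of
 the superpotential after some of its coefficients are changed to $-1$.
 They do not bound $T(X)$ itself.
\end{remark}

\appendix
%
\section{Proof of the Logarithmic Estimate}\label{A:A}
%

\noindent{\bf Lemma~\ref{L:kernel}.} {\it
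  Let $W$ be a real skew-symmetric $r\times r$ matrix, and let $p_1,\dotsc,p_r\in\C^\times$
  satisfy $p_i\neq p_j$ whenever $W_{ij}\neq 0$.
  Then
\[
   \biggl|\,\sum_{i,j} W_{ij}\,|p_i|\,\log\Bigl|1-\frac{p_j}{p_i}\Bigr|\,\biggr|
   \ \leq\ \frac{4}{\pi}\,\|W\|\,\sum_i|p_i|\,.
\]
}

\begin{proof}
 We use the standard method of bounding a Schur multiplier by expanding it in characters.
 For a function $\psi$ on $\C^\times\smallsetminus\{1\}$, set
\[
    \Phi(\psi)\ :=\ \sum_{i,j}W_{ij}\,|p_i|^{1/2}|p_j|^{1/2}\,\psi(p_j/p_i)\,,
\]
 and let $R:=\|W\|\sum_i|p_i|$.
 If $\chi$ is a unitary character of $\C^\times$, then $\Phi(\chi)=\overline{y}^{\,T}Wy$, where
 $y_i:=|p_i|^{1/2}\chi(p_i)$.
 Hence $|\Phi(\chi)|\leq R$.

 For $\zeta\in\C^\times$, write $s:=\log|\zeta|$ and $\varphi:=\arg\zeta$.
 When $\tau\in\R$ and $m\in\Z$, the function $\sin(\tau s)\cos(m\varphi)$ is a combination of
 four unitary characters with coefficients of modulus $\frac14$, so $|\Phi|$ is at most $R$ on it.
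 For $b>0$, integration by parts in the Fourier integral
 $e^{-b|s|}=\frac1\pi\int_0^\infty\frac{2b}{b^2+\tau^2}\cos(\tau s)\,d\tau$ gives
\[
    s\,e^{-b|s|}\ =\ \int_0^\infty\frac{4b\tau}{\pi(b^2+\tau^2)^2}\,\sin(\tau s)\,d\tau\,.
\]
 The density here is non-negative with total mass $2/(\pi b)$.
 Therefore
 \begin{equation}\label{Eq:building_block}
    \bigl|\Phi\bigl(s\,e^{-b|s|}\cos(m\varphi)\bigr)\bigr|\ \leq\ \frac{2R}{\pi b}\,.
 \end{equation}

 Since $W$ is skew-symmetric, the sum in the lemma equals $\Phi(\kappa)$, where
\[
   \kappa(\zeta)\ :=\ \tfrac12\Bigl(e^{-s/2}\log|1-\zeta|\ -\ e^{s/2}\log|1-\zeta^{-1}|\Bigr)\,.
\]
 Suppose that $s\neq0$, and set $\lambda:=\sum_{m\geq1}\frac1m e^{-m|s|}\cos(m\varphi)$.
 The power series of the logarithm shows that $\log|1-\zeta^{\pm1}|=\max(\pm s,0)-\lambda$.
 Thus $\kappa=\frac12se^{-|s|/2}+\lambda\sinh(s/2)$, which we rewrite as
 \begin{equation}\label{Eq:expansion}
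   \kappa(\zeta)\ =\ \tfrac12\,s\,e^{-|s|/2}\ +\
   \sum_{m\geq1}\frac{\cos(m\varphi)}{2m}\int_{m-1/2}^{m+1/2}s\,e^{-b|s|}\,db\,.
 \end{equation}
 This also holds when $s=0$ and $\zeta\neq1$, as both sides vanish.

 The functional $\Phi$ is a finite combination of point evaluations, so it may be applied
 to~\eqref{Eq:expansion} term by term.
 By~\eqref{Eq:building_block},
\[
   |\Phi(\kappa)|\ \leq\ \frac{2R}{\pi}+\frac{R}{\pi}\sum_{m\geq1}\frac1m\int_{m-1/2}^{m+1/2}\frac{db}{b}
   \ \leq\ \frac{2R}{\pi}+\frac{R}{\pi}\sum_{m\geq1}\frac{1}{m^2-\frac14}\ =\ \frac{4R}{\pi}\,.
\]
 For the second inequality, we bounded the integral of the convex function $1/b$ by the average of
 its values at the endpoints.
\end{proof}

%
\section{Two Lower Bounds for the Entropy}\label{A:B}
%

Both proofs begin with the same integral relations.
Given $S\subset\{1,\dotsc,N\}$, choose a maximal cone $F$ containing $\sum_{i\in S}v_i$.
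Since $X$ is smooth, this sum equals $\sum_{i\in F}a_iv_i$ for non-negative integers $a_i$.
Let $x(S)$ be the indicator vector of $S$ minus the vector $a$, extended by zero outside $F$.
Then $x=x(S)$ lies in $K\cap L_\Z$ and its coordinates are at most $1$.
As $g(t)=t$ for $t\in\{-1,0,1\}$, we obtain
 \begin{equation}\label{Eq:integral_test}
    M(X)\ \geq\ G(x)\ =\ \deg x\ +\sum_{i\,:\,x_i\leq-2}|x_i|\log|x_i|\,.
 \end{equation}
When $S=\{1,\dotsc,N\}$, we write $c$ for $x(S)$.
It equals $1$ at each of the $r$ indices outside $F$, so $M(X)\geq\deg c\geq r$
by~\eqref{Eq:degree}.\medskip

\noindent{\bf Theorem~\ref{Th:lower}.} {\it
  If $X$ is a quiver manifold of dimension $n$ and Picard number $r$, then
\[
     M(X)\ \geq\ \frac{n+r}{500\,\lceil\log_2(r+1)\rceil}\,.
\]
}

\begin{proof}
 Write $M:=M(X)$ and $c=d\rho$ with $\rho\in\Z^{r+1}$.
 Call an arrow $e$ {\sl short} if $c_e\in\{-1,0,1\}$ and {\sl long} if $c_e\leq-2$.
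 By~\eqref{Eq:integral_test}, at most $M$ arrows are long.
 We will count the short arrows by perturbing $c$.\smallskip

 \noindent{\it Step 1: a bilinear inequality.}
 Let $A:=\{0,\frac12,1\}$.
 For every $\eta\in A^{r+1}$, the relation $c+d\eta$ is non-negative outside $F$, and so
 $G(c+d\eta)\leq M$.
 Call a function $u\colon A\to[-1,1]$ {\sl balanced} if its values sum to zero.
 For $\gamma\in\Z$ and balanced functions $u,u'$, define
\[
   \bar g(\gamma)\ :=\ \frac19\sum_{a,b\in A}g(\gamma+b-a)\,,\qquad
   B_\gamma(u,u')\ :=\ \frac19\sum_{a,b\in A}u(a)\,u'(b)\,g(\gamma+b-a)\,.
\]
 Given balanced functions $u_0,\dotsc,u_r$, choose the $\eta_i$ independently, with
 $\eta_i=a$ having probability $(1+u_i(a))/3$.
 Average the expectation of $G(c+d\eta)$ with the corresponding expectation for $-u_0,\dotsc,-u_r$.
 The terms that are linear in the $u_i$ cancel, leaving
\[
    \sum_e\bar g(c_e)\ +\ \sum_eB_{c_e}(u_{t(e)},u_{h(e)})\ \leq\ M\,.
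\]

 We claim that the first sum is non-negative.
 Since $g\geq0$ on $[0,2]$ and $g(1)=1$, we have $\bar g(1)\geq\frac13$.
 For $j\geq2$, concavity of $g$ on $[0,\infty)$ gives
 $\bar g(j)\leq g(j)\leq j(1-\log2)\leq j\,\bar g(1)$.
 As $\bar g$ is odd, $\bar g(\gamma)\geq\gamma\,\bar g(1)$ for every integer $\gamma\leq1$.
 So the first sum is at least $\bar g(1)\deg c>0$, and for all balanced $u_0,\dotsc,u_r$,
 \begin{equation}\label{Eq:bilinear}
     \sum_eB_{c_e}(u_{t(e)},u_{h(e)})\ \leq\ M\,.
 \end{equation}

 \noindent{\it Step 2: three properties of $B_\gamma$.}
 First, $B_0(u,u)=0$ for every $u$, because $g$ is odd.

 Second, $|B_\gamma(u,u')|\leq\frac12$ when $\gamma\leq-2$.
 Indeed, since $u$ and $u'$ are balanced, subtracting an affine function from $g$ does not
 change $B_\gamma$.
 On $[\gamma-1,\gamma+1]$ we have $|g''|\leq1$, so $g$ is within $\frac12$ of its tangent line at $\gamma$.

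 Third, let $\mu$ and $\nu$ be the balanced functions whose values at $0,\frac12,1$ are
 $(-1,0,1)$ and $(\frac12,-1,\frac12)$.
 Then
\[
   9B_\gamma(\mu,\nu)\ =\ g(\gamma+\tfrac12)-g(\gamma-\tfrac12)
       -\tfrac12\bigl(g(\gamma+1)-g(\gamma-1)\bigr)\,,
\]
 which is $\log2$ for $\gamma=0$ and $-\frac12\log\frac{27}{16}$ for $\gamma=\pm1$.
 In these three cases, $|B_\gamma(\mu,\nu)|>\frac1{35}$.\smallskip

 \noindent{\it Step 3: counting the short arrows.}
 We use the dyadic decomposition familiar from bounds for the triangular
 projection~\cite{KP}.
 Let $k:=\lceil\log_2(r+1)\rceil$.
 For $1\leq\ell\leq k$, cut $\{0,\dotsc,2^k-1\}$ into consecutive intervals of length $2^\ell$.
 An arrow has {\sl level} $\ell$ if it goes from the lower half to the upper half of one of these
 intervals.
 Since $t(e)<h(e)$, every arrow has exactly one level.
 Fix $\ell$ and $\gamma\in\{-1,0,1\}$, and let $N_{\ell,\gamma}$ be the number of arrows $e$ of level
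 $\ell$ with $c_e=\gamma$.
 Let $\delta$ be the sign of $B_\gamma(\mu,\nu)$.

 Choose a residue $\alpha$ modulo $3$ and a sign $\sigma_I$ for each of the intervals $I$ of length $2^\ell$,
 all uniformly and independently.
 For a vertex $i\in I$, set
\[
   u_i\ :=\ \left\{\begin{array}{cl}
     \sigma_I\,\mu&\mbox{if $i$ is in the lower half of $I$ and $\rho_i\equiv\alpha\bmod3$,}\\
     \delta\,\sigma_I\,\nu&\mbox{if $i$ is in the upper half of $I$ and $\rho_i\equiv\alpha+\gamma\bmod3$,}\\
     0&\mbox{otherwise.}\end{array}\right.
\]
 Consider the expected contribution of a short arrow $e$ to~\eqref{Eq:bilinear}.
 If its ends lie in different intervals, this is zero, as the signs are independent.
 Suppose that they lie in the same half of one interval.
 If $u_{t(e)}$ and $u_{h(e)}$ are both non-zero, then they are equal and $c_e\equiv0\bmod3$.
 So $c_e=0$, and the contribution vanishes by the first property in Step~2.
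 The remaining short arrows have level $\ell$.
 For these, $u_{t(e)}$ and $u_{h(e)}$ can both be non-zero only if $c_e=\gamma$.
 In that case this happens with probability $\frac13$, and the contribution is then
 $|B_\gamma(\mu,\nu)|>\frac1{35}$.

 Each of the at most $M$ long arrows contributes at least $-\frac12$.
 Taking expectations in~\eqref{Eq:bilinear} gives $N_{\ell,\gamma}/105-M/2\leq M$, so
 $N_{\ell,\gamma}<158M$.
 Adding over the $3k$ choices of $\ell$ and $\gamma$ and including the long arrows, we conclude that
\[
    n+r\ =\ N\ \leq\ 474\,kM+M\ \leq\ 500\,kM\,.\qedhere
\]
\end{proof}

\noindent{\bf Theorem~\ref{Th:general}.} {\it
  If $X$ is a toric Fano manifold of dimension $n$ and $M:=M(X)$, then $n\leq M^{2M+2}$.
  Consequently, even toric Fano manifolds satisfy
  $T(X)\geq(\frac12-o(1))\log n/\log\log n$ as $n\to\infty$.
}\medskip

\begin{proof}
 When $S$ is minimal among the sets of rays that do not span a cone of the fan, $x(S)$ is a primitive
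 relation in the sense of Batyrev.
 The primitive relations generate the Mori cone, and so they span
 $L$ (\cite{Ba91}, \cite[Theorem~6.4.11]{CLS}).
 Let $P$ be an $N\times r$ matrix whose columns are primitive relations forming a basis of $L$.
 Each column has degree at least $1$.
 Since $1+t\log t\geq t$, inequality~\eqref{Eq:integral_test} shows that the entries of $P$ are integers of absolute
 value at most $M$.

 The polyhedron $\{y\in\R^r\mid(Py)_i\geq1\ \mbox{for all }i\}$ is non-empty, because $L$ contains a
 positive vector.
 It contains no line, so it has a vertex $y$.
 By Cramer's rule, $|y_j|\leq r!\,M^{r-1}$ for all $j$.
 The coordinates of $Py$ therefore lie between $1$ and $R:=r\cdot r!\,M^r$.
 The relation $Py/R$ belongs to $K$, and $g(t)\geq t$ on $[0,1]$, so $M\geq N/R$.
 Since $r\leq M$, this gives
\[
     n\ \leq\ N\ \leq\ r\cdot r!\,M^{r+1}\ \leq\ M^{2M+2}\,.
\]
 The last statement follows by taking logarithms and applying Theorem~\ref{Th:entropy}.
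\end{proof}

\end{document}
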